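\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\np}{\nabla^\perp}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Einstein submanifolds of Euclidean space\\ in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Euclidean Einstein submanifold of dimension $n\geq5$, codimension two and nonzero scalar curvature has flat normal bundle and at most four principal normals. Along an open dense subset, it has constant curvature or is rotational over a profile of dimension at most three. It follows that there are no complete examples with negative scalar curvature, and that the complete ones with positive scalar curvature are covered by manifolds from a short list.
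\end{abstract}

This paper is about smooth isometric immersions $f\colon M^n\to\R^{n+2}$ of connected \emph{Einstein} manifolds, that is, manifolds with $\mathrm{Ric}=\rho\<\,,\,\>$ for a constant $\rho$. We assume that $\rho\neq0$ and place no other condition on the metric or on the immersion.

In codimension one the answer goes back to Cartan and Fialkow \cite{Fi}: for $n\geq3$ the hypersurface is flat or part of a round sphere. The results in higher codimension depend on additional hypotheses. Matsuyama \cite{Ma} treated minimal submanifolds of codimension two. Assuming that the normal bundle is flat, Verstraelen and Zafindratafa \cite{VZ} listed the possible second fundamental forms of $M^4$ in $\R^6$, Onti \cite{On} settled the case of parallel mean curvature, and Dajczer, Onti and Vlachos \cite{DOV1} proved that the submanifold is holonomic.

The work closest to ours is \cite{DOV2}, where the last three authors classified Einstein submanifolds of codimension two that are warped products of a surface with a space form. In \cite{DOV3} they asked about warped products over bases of higher dimension, and obtained results under conditions on the curvature of the base. In both papers the Einstein condition by itself is regarded as too weak to yield a classification. We will see that, for $\rho\neq0$ and $n\geq5$, it already forces a warped product structure with round fibers and a base of dimension at most three.

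Our main global result is the following.

\begin{theorem}\label{global}
Let $f\colon M^n\to\R^{n+2}$, $n\geq5$, be an isometric immersion of a complete Einstein manifold with $\rho\neq0$. Then $\rho>0$. The universal cover $\tilde M$ has an isometric action of cohomogeneity at most three, and is diffeomorphic to one of the following:
\begin{itemize}
\item[(i)] The standard sphere $\Sf^n$.
\item[(ii)] A connected sum of one or more copies of $\Sf^k\times\Sf^{n-k}$, $2\leq k\leq n-2$.
\item[(iii)] A product $\Sf^2\times\Sf^p\times\Sf^q$ with $p,q\geq2$.
\end{itemize}
Moreover, unless $f$ has four distinct principal normals on an open dense subset, $\tilde M$ is a round sphere, a product of two round spheres, or $\Sf^n$ or $\Sf^{p+1}\times\Sf^q$ with a metric
\be\label{doubly}
dt^2+\varphi_1^2(t)g_{\Sf^p}+\varphi_2^2(t)g_{\Sf^q},\quad p,q\geq2,\quad p+q=n-1.
\ee
\end{theorem}

The first assertion is an analogue of Hilbert's theorem on the hyperbolic plane: \emph{no complete Einstein manifold of negative scalar curvature and dimension $n\geq5$ can be isometrically immersed in $\R^{n+2}$}. Completeness is essential, by the local examples in \cite{DOV2}. The theorem also excludes exotic spheres, although those of dimension seven embed smoothly in $\R^9$ and carry Einstein metrics with $\rho>0$; see \cite{BGK}. Einstein metrics of the form \eqref{doubly} are the ones studied by B\"ohm \cite{Bo}.

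Theorem \ref{global} rests on two local results. Theorem \ref{flat} says that the normal bundle is always flat. For $\rho>0$ this is an algebraic fact, as in the Ricci flat case recalled in \cite{DOV3} (see also \cite{Co}), but for $\rho<0$ it is not. Theorem \ref{local} says that there are at most four principal normals and gives the rotational structure. The principal normals lie on a circle, as observed in \cite{DOV1}. We show that their angles obey a system of the type introduced by Gibbons and Tsarev \cite{GT}, and that five of them are incompatible with the Gauss equation.

We do not decide whether exactly four principal normals can occur when $n\geq5$. That is the only case in which we do not reduce the metric to ordinary differential equations.

\section{Some general facts}

From now on $n\geq3$ and $\rho\neq0$. Let $\a$ be the second fundamental form of $f$ and $A_\xi$ its shape operators. Let $\{\xi_1,\xi_2=J\xi_1\}$ be a local orthonormal normal frame, where $J$ is a rotation by a right angle. Set
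$$
m=\tfrac12\,\mathrm{tr}\,\a,\qquad w=\np m,\qquad B_\xi=A_\xi-\<m,\xi\>I,
$$
and write $A_a=A_{\xi_a}$, $B_a=B_{\xi_a}$ and $\Omega=[A_1,A_2]$. The Ricci equation reads $R^\perp(X,Y)=\<\Omega X,Y\>J$. By the Gauss equation, the Einstein condition is
\be\label{ein}
B_1^2+B_2^2=r^2I,\qquad r^2=\|m\|^2-\rho.
\ee
We have $r>0$, since otherwise $nm=2m$ and hence $\rho=0$.

A normal vector $\eta$ is a \emph{principal normal} if its \emph{eigenspace}
$$
\{X:\a(X,Y)=\<X,Y\>\eta\ \text{for all}\ Y\}
$$
is nonzero. It is \emph{simple} if this space is a line, and \emph{multiple} otherwise. By \eqref{ein}, principal normals lie on the circle of center $m$ and radius $r$, that is,
\be\label{circle}
\|\eta\|^2-2\<\eta,m\>+\rho=0.
\ee
Thus they are nonzero, and no three of them are collinear.

\begin{lemma}\label{alg}
The subspace $\Vc=\ker\Omega$ is the sum of the eigenspaces of the principal normals. Its orthogonal complement $\Hc$ is the orthogonal sum of subspaces $\Hc_q$, labeled by distinct positive definite quadratic forms $q$ of trace $r^2$, with $B_\xi^2=q(\xi)I$ on $\Hc_q$. Each $\Hc_q$ is an orthogonal sum of planes, called \emph{blocks}, on which all the $B_\xi$ act with trace zero and $\Omega\neq0$. If $\dim\Hc=2\ell$, then the principal normals counted with multiplicity satisfy
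\be\label{trace}
\sum_i\eta_i=2(1-\ell)m.
\ee
If $\ell\geq1$ then $\rho<0$.
\end{lemma}

\proof By \eqref{ein}, the symmetric operators $B_1^2$, $B_2^2$ and $B_1B_2+B_2B_1$ commute with $B_1$ and $B_2$. On each of their joint eigenspaces we have $B_\xi^2=q(\xi)I$ for some $q\geq0$. If $q$ is degenerate, some $B_\xi$ with $\xi\neq0$ vanishes there and the shape operators commute. Otherwise take $q$-orthogonal vectors $\xi,\xi'\neq0$. Then $B_\xi$ and $B_{\xi'}$ are invertible and anticommute, so an eigenvector $X$ of $B_\xi$ spans a block together with $B_{\xi'}X$.

The trace of $\a$ on a block is $2m$, which gives \eqref{trace}. If $\rho>0$, then $\<\eta_i,m\>>0$ by \eqref{circle}. So $\ell\geq1$ would force $\Vc=0$, then $\ell\geq2$ and $m=0$, contradicting \eqref{ein}.\qed\vspace{1ex}

In particular, for a unit vector $\xi$, the operator $B_\xi|_{\Hc}$ is invertible and has norm less than $r$.

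On the components of an open dense subset, the above subspaces form smooth subbundles. We work there, and shrink the domain whenever convenient so that a given function vanishes either identically or nowhere.

The tensor $T=\np\a$ is totally symmetric by the Codazzi equation. Define $T_a(X)$ by $\<T_a(X)Y,Z\>=\<T(X,Y,Z),\xi_a\>$. Differentiating \eqref{ein} gives $\sum_a(B_aT_a(X)+T_a(X)B_a)=2A_{w(X)}$. Permuting the arguments as in the computation of the Christoffel symbols, we obtain
\be\label{chr}
\sum_a\<T_a(X)Y,B_aZ\>=\<\a(Y,Z),w(X)\>+\<\a(X,Z),w(Y)\>-\<\a(X,Y),w(Z)\>.
\ee

Let $\{e_i\}$ be an orthonormal frame of $\Vc$, with $e_i$ in the eigenspace $E_i$ of the principal normal $\eta_i$, and let $n_i=\dim E_i$. Thus $\eta_i$ is repeated $n_i$ times. The following consequences of the Codazzi equation are standard; cf.\ \cite{DT}. The distribution $E_i$ is umbilical, $\eta_i$ is parallel along $E_i$ if $n_i\geq2$, and
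\be\label{cod}
\np_U\eta_i=\a(\Gamma_i,U)-\<\Gamma_i,U\>\eta_i\quad\text{for }U\perp E_i,
\ee
where $-\Gamma_i$ is the $E_i^\perp$-component of $\n_{e_i}e_i$. Differentiating \eqref{circle} gives
\be\label{rad}
\<\eta_i-m,\np\eta_i\>=\<\eta_i,w\>.
\ee
We write
$$
\Gamma_{ij}=\<\Gamma_i,e_j\>,\quad K_{ij}=\<\eta_i,\eta_j\>,\quad d_{ij}=\|\eta_i-\eta_j\|^2,\quad w_j=w(e_j),\quad\np_j=\np_{e_j}.
$$

\begin{lemma}\label{frame}
Let $\eta_i\neq\eta_j$. Then $\n_Ue_i\perp E_j$ for $U\perp E_i\oplus E_j$, and $\n_{e_i}e_j\in E_i\oplus E_j$. Moreover,
\be\label{gam}
\np_j\eta_i=\Gamma_{ij}(\eta_j-\eta_i),\qquad\Gamma_{ij}d_{ij}=-2\<\eta_i,w_j\>
\ee
and
\be\label{gauss}
-K_{ij}=D_{ij}+D_{ji}+\<\Gamma_i,\Gamma_j\>,
\ee
where $D_{ij}=e_j(\Gamma_{ij})+\Gamma_{ij}^2-\<\Gamma_i,(\n_{e_j}e_j)_{E_j}\>$.
\end{lemma}

\proof We have $T(U,e_i,e_j)=\<\n_Ue_i,e_j\>(\eta_i-\eta_j)$. If $U$ lies in a third eigenspace, then by symmetry this vector is parallel to the three sides of a triangle, so it vanishes. For $U\in\Hc$ it vanishes by \eqref{chr} applied to $e_i,e_j$ and $Z\in\Hc$, because $B_{\eta_i-\eta_j}$ is invertible on $\Hc$. The same vector equals $\<\n_{e_i}e_j,U\>\eta_j-\a(\n_{e_i}e_j,U)$, so $\n_{e_i}e_j\in E_i\oplus E_j$.

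Equations \eqref{gam} follow from \eqref{cod} and \eqref{rad}. For \eqref{gauss}, expand $K_{ij}=\<R(e_i,e_j)e_j,e_i\>$ using that $\n_{e_i}e_j\in\Gamma_{ij}e_i+E_j$ and $\n_{e_j}e_j\in-\Gamma_j+E_j$.\qed\vspace{1ex}

Hence $\Vc$ is integrable, and the normal connection is flat along its leaves. Write $\eta_i=m+rz_i$, and let $\theta_i$ be the angle of the unit vector $z_i$ in a normal frame that is parallel along the leaves. Set
$$
\theta_{ij}=\theta_i-\theta_j,\qquad S_{ij}=1-\cos\theta_{ij},\qquad C_{ij}=\cot(\theta_{ij}/2),
$$
$$
w_j=r(c_jz_j+b_jJz_j),\qquad a_j=\<\eta_j,w_j\>/r^2,\qquad\psi=\<Jm,w\>/r^2.
$$

\begin{lemma}\label{angles}
For $\eta_i\neq\eta_j$ we have
\be\label{loew}
\Gamma_{ij}=c_j-b_jC_{ij}-a_j/S_{ij},\qquad e_j(\theta_i)=a_jC_{ij}+b_j.
\ee
Along the leaves of $\Vc$, the function $\Theta=\sum_i\theta_i$ and the one-form $\psi$ satisfy
\be\label{Theta}
e_j(\Theta)=2(1-\ell)b_j+(n-2)\psi(e_j),\qquad d\psi(e_j,e_k)=-2\rho\<Jw_j,w_k\>/r^4.
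\ee
\end{lemma}

\proof Equations \eqref{loew} follow from \eqref{gam}, since $d_{ij}=2r^2S_{ij}$ and
$$
\<\np_j\eta_i,Jz_i\>=\<w_j,Jz_i\>+r\,e_j(\theta_i).
$$
By \eqref{gam} we also have $\<\np_j\eta_i,Jz_i\>=\<\np_j\eta_i,Jz_j\>$ for all $i$. Summing over $i$ and using \eqref{trace}, which gives $\sum_iz_i=(2-n)m/r$, yields the first equation in \eqref{Theta}. The second follows from $\psi=(m_1dm_2-m_2dm_1)/(m_1^2+m_2^2-\rho)$.\qed

\section{The normal bundle}

\begin{theorem}\label{flat}
Any isometric immersion $f\colon M^n\to\R^{n+2}$, $n\geq3$, of an Einstein manifold with $\rho\neq0$ has flat normal bundle.
\end{theorem}

Suppose throughout this section that $\ell\geq1$ on an open subset, so that $\rho<0$. Let $H_i$ denote the $\Hc$-component of $\Gamma_i$.

\begin{lemma}\label{block}
The one-form $\mathfrak a(U)=\sum_a\<w(A_aU),\xi_a\>$ vanishes on the orthogonal complement of any block. In particular, $a_j=0$ for all $j$. Moreover, let $P=B_{z_j}/r$ and $Q=B_{Jz_j}/r$ act on $\Hc$. Then
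\be\label{G}
(\n_Xe_j)_{\Hc}=GX\quad\text{for }X\in\Hc,\qquad\text{where }G=c_jI-b_j(I-P)^{-1}Q,
\ee
and $T(e_j,X,Y)=0$ if $X$ and $Y$ lie in orthogonal blocks.
\end{lemma}

\proof For $U$ orthogonal to a block, let $t_a(U)$ and $N(U)$ be the compressions of $T_a(U)$ and $A_{w(U)}$ to the block. Using \eqref{chr} with $U$ in the first and in the last place gives
$$
\sum_at_a(U)B_a=N(U),\qquad\sum_at_a(B_aU)=-N(U).
$$
Substitute the first equation in the first two terms of
$$
B_1N(B_2U)-B_2N(B_1U)+B_1N(U)B_2
$$
and the second equation in the last term. The result is a symmetric operator. On the other hand, since $B_a^2$ is scalar on the block, its skew-symmetric part is $\frac12\mathfrak a(U)\Omega$. Hence $\mathfrak a(U)=0$, and $r^2a_j=\mathfrak a(e_j)=0$.

Now define $G$ by $GX=(\n_Xe_j)_{\Hc}$. For $X,Y\in\Hc$ we have
$$
T(X,Y,e_j)=\<GX,Y\>\eta_j-\a(GX,Y).
$$
Since $P^2+Q^2=I$ and $a_j=0$, equation \eqref{chr} for $e_j,X,Y$ becomes $(P-I)G=c_j(P-I)+b_jQ$. This is \eqref{G}. The last assertion holds because $G$ preserves every block.\qed\vspace{1ex}

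\noindent\emph{Proof of Theorem \ref{flat}:} We rule out first $\ell\geq2$ and then $\ell=1$.\vspace{1ex}

\noindent\emph{Case $\ell\geq2$.} Here $\mathfrak a=0$ by Lemma \ref{block}. Let $X$ run over an orthonormal basis of $\Hc$. By \eqref{cod} and \eqref{rad},
$$
\sum_X\<\np_X\eta_i,w(X)\>=\mathfrak a(H_i)-\<\eta_i,w(H_i)\>=\<(r^2I-B_{\eta_i-m})H_i,H_i\>\geq0.
$$
Summing over $i$ and using \eqref{trace} gives $2(1-\ell)\|w|_{\Hc}\|^2\geq0$. Hence $w|_{\Hc}=0$.

For $X,Y,Z\in\Hc$, equation \eqref{chr} now says that $\<T_2(X)Y,Z\>=-\<T_1(X)Y,KZ\>$, where $K=B_1B_2^{-1}$. So $\<T_1(X)Y,KZ\>$ is totally symmetric. On $\Hc_q$ the operator $K$ is annihilated by the irreducible polynomial $q(\xi_2)x^2-2q(\xi_1,\xi_2)x+q(\xi_1)$, and these polynomials are coprime for distinct $q$. Therefore $T(\Hc_q,\Hc_{q'},\Hc)=0$ if $q\neq q'$.

If $\dim\Hc_q\geq4$, then also $T(\Hc_q,\Hc_q,\Hc_q)=0$. To see this, take a unit field $\xi$ with $\np\xi=0$ at a point, and differentiate $B_\xi^2=q(\xi)I$ along $X\in\Hc_q$. For $Y,Z$ in the same eigenspace of $B_\xi|_{\Hc_q}$, with eigenvalue $\lambda\neq0$, we obtain
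$$
2\lambda\<T(X,Y,Z),\xi\>=X(q(\xi))\<Y,Z\>.
$$
Both eigenspaces have dimension at least two, so the symmetry of $T$ forces $X(q(\xi))=0$. Among any three eigenvectors, two lie in the same eigenspace, and the claim follows.

Choose two orthogonal smooth fields of blocks $\Pi$ and $\Pi'$. By the above and Lemma \ref{block}, we have $T(\Pi,\Pi',\cdot)=0$. Let $X,X'$ be an orthonormal frame of $\Pi$ and let $Y,Z\in\Pi'$. The Gauss equation gives $R(X,X')Y=R(X,X')Z=0$. Hence the Ricci identity for $\a$ reduces to
$$
\<\Omega X,X'\>J\a(Y,Z)=-T(V,Y,Z),\qquad V=[X,X'].
$$
So the compression of $\sum_aB_aT_a(V)$ to $\Pi'$ is $\<\Omega X,X'\>(B_1A_2-B_2A_1)$, which is not symmetric. But it is symmetric by \eqref{chr}, because $w|_{\Pi'}=0$. This is a contradiction.\vspace{1ex}

\noindent\emph{Case $\ell=1$.} Now $\sum_i\eta_i=0$, and \eqref{circle} gives $\sum_i\|\eta_i\|^2=-(n-2)\rho$. Call $e_j$ \emph{moving} if $\Gamma_{ij}\neq0$ for some $i$. Using \eqref{gam} and $a_j=0$, we have
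\be\label{etaj}
n_j\np_j\eta_j=\sum_i\Gamma_{ij}(\eta_i-\eta_j),\qquad n_j\<\np_j\eta_j,w_j\>=-\frac12\sum_i\Gamma_{ij}^2d_{ij}.
\ee
Thus, if $e_j$ is moving, then $\eta_j$ is simple, $0\neq w_j\perp\eta_j$, and $\np_j\eta_j$ is not a multiple of $\eta_j$.

At most one $e_j$ is moving. Indeed, $\psi$ is closed along the leaves by \eqref{Theta}. So if $e_j$ and $e_k$ are moving, then $w_j$ and $w_k$ are proportional, and hence so are $\eta_j$ and $\eta_k$. Differentiating along $e_j$ and using \eqref{gam} shows that $\np_j\eta_j$ is a multiple of $\eta_j$, which is false.

Let $t=\sum_iH_i$. By \eqref{cod}, the derivative of $\sum_i\eta_i=0$ along $X\in\Hc$ is
\be\label{t}
\a(t,X)=\sum_i\<H_i,X\>\eta_i.
\ee
Then $\np_t\eta_i=\sum_j\<H_i,H_j\>(\eta_j-\eta_i)$. Since $\sum_i\|\eta_i\|^2$ is constant, it follows that
\be\label{gram}
\sum_{i,j}\<H_i,H_j\>d_{ij}=0.
\ee
If no $e_j$ is moving, \eqref{gauss} gives $\<H_i,H_j\>=-K_{ij}$ for $\eta_i\neq\eta_j$. This contradicts \eqref{gram}, because $\sum K_{ij}d_{ij}=-2\sum K_{ij}^2<0$.

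So exactly one vector, say $e_0$, is moving. There are at least three distinct principal normals, since otherwise all of them would be orthogonal to $w_0$. They span the normal plane, so \eqref{gam} gives $w_j=0$ for $j\neq0$.

Denote the derivative along $e_0$ by a prime. Write $\gamma_i=\Gamma_{i0}$, $b=b_0$, $c=c_0$, $w_0=\beta J\eta_0$ and $\tau=\theta_0'-b$. From \eqref{circle}, \eqref{rad}, \eqref{loew} and \eqref{Theta} we obtain
\be\label{btau}
b=\frac{\beta(\|\eta_0\|^2-\rho)}{2r^2},\qquad\tau=\frac{(n-2)\rho\beta}{r^2},\qquad\eta_0'=r(2b+\tau)Jz_0.
\ee
In particular, $b\tau<0$. For $i,j\neq0$ with $\eta_i\neq\eta_j$, equation \eqref{gauss} reads
\be\label{HH}
\<H_i,H_j\>=-K_{ij}-\gamma_i\gamma_j,\qquad\<H_i,H_0\>=-K_{i0}-\gamma_i'-\gamma_i^2.
\ee
By \eqref{gam} we also have
\be\label{sum}
\sum_{i\neq0}\gamma_id_{i0}=0.
\ee
Together with \eqref{etaj}, this equation and its derivative along $e_0$ give
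$$
\sum_{i,j\neq0}\gamma_i\gamma_jd_{ij}=-2\|\eta_0'\|^2,\qquad\sum_{i\neq0}\gamma_i'd_{i0}=2\sum_{i\neq0}\gamma_i^2d_{i0}+2\|\eta_0'\|^2.
$$
Substituting \eqref{HH} in \eqref{gram} therefore yields
\be\label{energy}
\|\eta_0'\|^2+3\sum_{i\neq0}\gamma_i^2d_{i0}=\sum_{i,j}K_{ij}^2.
\ee

Next we differentiate \eqref{sum} along $X\in\Hc$. Let $P,Q,G$ be the operators of Lemma \ref{block} for $e_0$, and put $x_i=\cos\theta_{i0}$ and $y_i=\sin\theta_{i0}$. For $i\neq0$, Lemmas \ref{frame} and \ref{block} show that $E_i^\perp$ is totally geodesic. Hence the Gauss equation $\<R(X,e_i)e_0,e_i\>=0$ says that $X(\gamma_i)=\<(G^t-\gamma_iI)H_i,X\>$. Using also \eqref{cod}, \eqref{etaj} and \eqref{btau}, and dividing by $2r^2$, we obtain
$$
\sum_{i\neq0}\Big[(1-x_i)(G^t-\gamma_iI)+\gamma_iy_iQ-\gamma_i(1-x_i)(I+P)\Big]H_i=(2b+\tau)QH_0.
$$
By \eqref{loew}, we have $\gamma_i(1-x_i)=c(1-x_i)-by_i$ and $\gamma_iy_i=cy_i-b(1+x_i)$. So the bracket is an affine function of $(x_i,y_i)$, whose value at $(1,0)$ is $-2bQ$. By \eqref{t}, we have $\sum_ix_iH_i=Pt$ and $\sum_iy_iH_i=Qt$, where the sums include $i=0$. Since $G^t(I-P)=c(I-P)-bQ$, the left hand side equals
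$$
\Big[Q\big(cQ-b(I+P)\big)-(I+P)\big(c(I-P)-bQ\big)\Big]t+2bQH_0=b[P,Q]t+2bQH_0.
$$
Thus $b[P,Q]t=\tau QH_0$. Taking the inner product with $t$ gives $\<H_0,Qt\>=0$. By \eqref{HH} this is
\be\label{pole}
\sum_{i\neq0}\sin\theta_{i0}\,(K_{i0}+\gamma_i'+\gamma_i^2)=0.
\ee

We claim that \eqref{energy} and \eqref{pole} are incompatible. Along an integral curve of $e_0$, the angles $\theta_{ij}$ with $i,j\neq0$ are constant by \eqref{loew}, while $\phi=\theta_0-\theta_1$ has derivative $\tau\neq0$. Use $\phi$ as a parameter, and use the normal frame $\{z_1,Jz_1\}$.

Then $m/r=-\sum_iz_i/(n-2)$ extends to an analytic function of $\phi\in\R$. Its norm is less than one, because at least two of the fixed vectors $z_i$ are distinct. Hence $r^2=\rho/(\|m/r\|^2-1)$, the $\eta_i$, and the quotients $b/\beta$, $c/\beta$, $\tau/\beta$ extend analytically to $\R$, with $b\tau/\beta^2<0$ everywhere. Moreover,
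$$
\gamma_i^2d_{i0}=4r^2\big(c\sin(\theta_{i0}/2)-b\cos(\theta_{i0}/2)\big)^2,
$$
and this cannot vanish for two distinct $z_i$ at once. So \eqref{energy} extends $\beta$ to a nowhere vanishing analytic function on $\R$.

Consequently \eqref{pole}, in which the prime is $\tau\,d/d\phi$, is an identity between meromorphic functions on all of $\R$. But near $\phi=0$ we have $\gamma_1\sim2b/\phi$. So the left hand side has a pole with residue $-2n_1b(2b-\tau)\neq0$, and this is a contradiction.\qed

\section{The local case}

We begin with the submanifolds that appear in the statement.\vspace{1ex}

\noindent\textbf{Examples.} $(\mathbf a)$ An immersion of $L^s\times_\varphi\Sf^p$, $p\geq2$, is \emph{rotational} if
$$
f(x,y)=(h(x),\varphi(x)y)\in\R^{s+1}\times\R^{p+1}.
$$
For $s=2$, the Einstein ones of nonconstant curvature are described in \cite{DOV2}, and they exist for every $\rho$.\vspace{1ex}

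\noindent$(\mathbf b)$ An immersion of $L^s\times_{\varphi_1}\Sf^p\times_{\varphi_2}\Sf^q$, $p,q\geq2$, is \emph{doubly rotational} if
$$
f(x,y_1,y_2)=(h(x),\varphi_1(x)y_1,\varphi_2(x)y_2)\in\R^s\times\R^{p+1}\times\R^{q+1}.
$$
For $s=0$ this is a product of two spheres. For $s=1$ the metric is \eqref{doubly}, the Einstein condition is a system of ordinary differential equations, and $h'^2=1-\varphi_1'^2-\varphi_2'^2$.

\begin{theorem}\label{local}
Let $f\colon M^n\to\R^{n+2}$, $n\geq3$, be an isometric immersion of an Einstein manifold with $\rho\neq0$. Then $f$ has at most four distinct principal normals at any point. If $n\geq5$, each point of an open dense subset has a neighborhood on which one of the following holds:
\begin{itemize}
\item[(i)] $M^n$ has constant positive sectional curvature.
\item[(ii)] $f$ is rotational with $s=2$ or $s=3$, and has $s+1$ principal normals.
\item[(iii)] $f$ is doubly rotational with $s\leq2$, and has $s+2$ principal normals.
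\end{itemize}
\end{theorem}

The product of two surfaces in $\R^3$ with the same constant curvature $\rho$ has, in general, four principal normals and no symmetry. So the bound is attained, and the second statement fails for $n=4$.

By Theorem \ref{flat} we now have $\Vc=TM$ and $\sum_i\eta_i=2m$. Call $\eta_j$ \emph{inactive} if $w|_{E_j}=0$, and \emph{active} otherwise. If $\eta_j$ is inactive, then \eqref{gam} gives $\Gamma_i\perp E_j$ for all $i$. Hence $D_{ij}=0$ and, by Lemma \ref{frame}, the distribution $E_j^\perp$ is totally geodesic.

\begin{lemma}\label{multiple}
A principal normal $\eta=\eta_j$ with $2\leq n_j\leq n-2$ is inactive.
\end{lemma}

\proof Suppose that $w(X)\neq0$ for a unit field $X\in E_j$. Since $\eta$ is parallel along $E_j$, equation \eqref{rad} gives $w(E_j)\perp\eta$. Choose normal axes in which $\eta=(k,0)$. For the $N=n-n_j$ indices with $\eta_i\neq\eta$, write $\eta_i-\eta=(u_i,v_i)$. By \eqref{gam}, the equation $\sum_i\np_X\eta_i=2w(X)$ says that
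$$
\sum_iu_iv_i/d_{ij}=0,\qquad\sum_iv_i^2/d_{ij}=1.
$$
By \eqref{circle} we have $2m_1=k+\rho/k$ and $d_{ij}=(\rho/k-k)u_i+2m_2v_i$. Multiplying the last equation by $u_i/d_{ij}$ and summing gives $\sum_iu_i=(\rho/k-k)(N-1)$. Comparing with $nk+\sum_iu_i=2m_1$, we obtain
$$
n_j\|\eta\|^2+(N-2)\rho=0.
$$
Since $N\geq2$, it follows that $\rho<0$ and that $\|\eta\|$ is constant.

Choose $e_j$ in the kernel of $w|_{E_j}$, so that $\Gamma_{ij}=0$ for all $i$. Multiply \eqref{gauss} by $\lambda_i=\<\eta,\eta-\eta_i\>$ and sum over the indices with $\eta_i\neq\eta$. We check that the right hand side vanishes.

First, $D_{ij}=-\<\Gamma_i,V\>$ with $V\in E_j$ independent of $i$, and
$$
\sum_i\lambda_i\<\Gamma_i,V\>=2\<\eta,w(V)\>=0.
$$
Next, since $\|\eta\|$ is constant, for each $i$ either $\lambda_i=0$ or $\Gamma_j\perp E_i$. Hence $\lambda_iD_{ji}=0$. Finally, let $\Gamma_{jk}\neq0$. Differentiating $\lambda_k=0$ gives $\<\eta,\np_k\eta_k\>=-\Gamma_{jk}d_{jk}\neq0$. So $\eta_k$ is simple, and by \eqref{gam}
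$$
\sum_i\lambda_i\Gamma_{ik}=\<\eta,2w_k-\np_k\eta_k\>=0.
$$
Thus $\sum_i\lambda_i\<\Gamma_i,\Gamma_j\>=0$.

We conclude that $\sum_i\lambda_iK_{ij}=0$, that is,
$$
\sum_iK_{ij}^2=\|\eta\|^2\sum_iK_{ij}=\|\eta\|^2\big(\rho-(n_j-1)\|\eta\|^2\big)<0,
$$
which is absurd.\qed

\begin{lemma}\label{inactive}
If $w$ has rank at most one, then at most two distinct principal normals are inactive.
\end{lemma}

\proof Let $w$ take values in the span of a unit vector $\xi$, and write $\eta_i=\kappa_i\xi+\mu_iJ\xi$. For distinct inactive $\eta_i$ and $\eta_j$, equations \eqref{gam} and \eqref{gauss} give $\mu_i\mu_j=-c_{ij}\kappa_i\kappa_j$ with $c_{ij}\geq1$. If there are three of them, multiplying the three equations shows that one $\kappa_i$ vanishes, say $\kappa_1=0$. Then $\mu_2=\mu_3=0$, so $\kappa_2\kappa_3=0$. This is impossible since principal normals are nonzero.\qed

\begin{proposition}\label{four}
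There are at most four distinct principal normals at any point.
\end{proposition}

\proof Otherwise there are at least five on an open subset. By Lemma \ref{multiple}, the active ones are simple.\vspace{1ex}

\noindent\emph{Fact 1:} In a suitable parallel normal frame, $m=(u,m_2)$ with $m_2$ constant and $du\neq0$.\vspace{1ex}

Let $\eta_j\neq\eta_k$ be active. On a leaf of $E_j\oplus E_k$ take coordinate fields $\partial_j,\partial_k$ proportional to $e_j,e_k$. For the proof of this fact, define $w_j,a_j,b_j$ using $\partial_j$ in place of $e_j$, and likewise for $k$. Let $\eta_i\neq\eta_j,\eta_k$. By \eqref{loew} and the identity $(C_{kj}-C_{ij})/S_{ik}=(C_{ik}-C_{ij})/S_{jk}$, the equation $\partial_j\partial_k\theta_i=\partial_k\partial_j\theta_i$ becomes
$$
\Big(\partial_ja_k+\frac{2a_ja_k}{S_{jk}}\Big)C_{ik}-\Big(\partial_ka_j+\frac{2a_ja_k}{S_{jk}}\Big)C_{ij}+\partial_jb_k-\partial_kb_j=0.
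$$
As a function of $\theta_i$, a nontrivial combination of $C_{ik}$, $C_{ij}$ and $1$ has at most two zeros modulo $2\pi$. There are at least three here, so
\be\label{GT}
\partial_ka_j=\partial_ja_k=-2a_ja_k/S_{jk},\qquad\partial_jb_k=\partial_kb_j.
\ee
Then \eqref{Theta} gives $\<Jw_j,w_k\>=0$. Hence $w$ has rank at most one.

By Lemma \ref{inactive} there are at least three active normals. So the rank is one, and we can choose two active normals $\eta_j,\eta_k$ that are linearly independent. In a parallel frame we have $m=\gamma(u)$ for a unit speed plane curve $\gamma$. Let $\xi=\gamma'(u)$ and $\kappa_i=\<\eta_i,\xi\>$. Differentiating $r^2a_j=\<\eta_j,\partial_jm\>$ and using \eqref{gam} and \eqref{GT}, we obtain
$$
\<\eta_j,\partial_k\partial_jm\>=\kappa_j\Lambda,\qquad\Lambda=\frac{\partial_ju\,\partial_ku}{r^2}\Big(2\<m,\xi\>-\frac{\kappa_j+\kappa_k}{S_{jk}}\Big),
$$
and the same with $j$ and $k$ exchanged. Thus $\partial_k\partial_jm=\Lambda\xi$. Hence $\gamma''=0$, which proves Fact 1.\vspace{1ex}

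In this frame write $\eta_i=(\kappa_i,\mu_i)=(u+r\cos\theta_i,\,m_2+r\sin\theta_i)$.\vspace{1ex}

\noindent\emph{Fact 2:} No $\kappa_j$ vanishes on an open subset.\vspace{1ex}

If $\kappa_j=0$, then $\eta_j$ is parallel by \eqref{circle}, and $\Gamma_j=0$. If $\eta_j$ is inactive, then \eqref{gauss} gives $K_{ij}=0$ whenever $\eta_i\neq\eta_j$. This leaves room for only two other principal normals.

If $\eta_j$ is active, denote the derivative along $e_j$ by a prime and let $\chi=u''/u'$. By \eqref{gam}, the function $\gamma_i=\Gamma_{ij}=-2\kappa_iu'/d_{ij}$ satisfies $\gamma_i'=\gamma_i^2+\chi\gamma_i$. So \eqref{gauss} becomes $K_{ij}=-\chi\gamma_i-2\gamma_i^2$. In particular $\gamma_i\neq0$, since otherwise $\eta_i=0$. Differentiating once more and using $K_{ij}'=\gamma_i(\|\eta_j\|^2-K_{ij})$ gives
$$
6\gamma_i^2+6\chi\gamma_i+\chi^2+\chi'+\|\eta_j\|^2=0.
$$
Thus $\gamma_i$ takes at most two values. On the other hand, $\gamma_i=c_j-b_jC_{ij}$ by \eqref{loew}. If $b_j\neq0$, then $\gamma_i$ determines $\eta_i$. If $b_j=0$, then all the $K_{ij}$ coincide. In both cases there are at most two other principal normals, and Fact 2 follows.\vspace{1ex}

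We now keep one index for each distinct principal normal, and assume that no $\kappa_i$ vanishes.\vspace{1ex}

\noindent\emph{Fact 3:} If $\sigma_i\in\mathbb C$ satisfy $\sum\sigma_i=\sum\sigma_i\cos\theta_i=\sum\sigma_i\sin\theta_i=0$, then
\be\label{fourpoint}
\sum_{i,j}\sigma_i\sigma_jS_{ij}^2\Big(1+\frac{\mu_i\mu_j}{\kappa_i\kappa_j}\Big)=0.
\ee

Let $g_j=e_j(u)/r^2$, so that $\Gamma_{ij}=-\kappa_ig_j/S_{ij}$ and $a_j=\kappa_jg_j$. From \eqref{gam} and \eqref{loew} we obtain
$$
D_{ij}=\frac{\kappa_i}{S_{ij}}\Big(-e_j(g_j)+\frac{\kappa_jg_j^2}{S_{ij}}+g_jC_{ij}\big(\kappa_jg_jC_{ij}+b_j-e_j(\theta_j)\big)\Big).
$$
Since $2/S_{ij}=1+C_{ij}^2$, this has the form
$$
\frac{S_{ij}D_{ij}}{\kappa_i\kappa_j}=Y_j+Z_jC_{ij}+\frac32g_j^2C_{ij}^2
$$
with $Y_j$ and $Z_j$ independent of $i$. The conditions on $\sigma$ give
\be\label{mom}
\sum_{i\neq k}\sigma_iS_{ik}=\sum_{i\neq k}\sigma_iS_{ik}C_{ik}=0,\qquad\sum_{i\neq k}\sigma_iS_{ik}C_{ik}^2=-2\sigma_k.
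\ee
Multiply \eqref{gauss} by $\sigma_i\sigma_jS_{ij}^2/(\kappa_i\kappa_j)$ and sum over $i\neq j$. By \eqref{mom}, the terms $D_{ij}+D_{ji}$ contribute $-6\sum_k\sigma_k^2g_k^2$. Since $2S_{ij}=S_{ik}S_{jk}(C_{ik}-C_{jk})^2$, the terms $\<\Gamma_i,\Gamma_j\>$ contribute
$$
\frac14\sum_kg_k^2\sum_{i,j\neq k}\sigma_i\sigma_jS_{ik}S_{jk}(C_{ik}-C_{jk})^4=6\sum_k\sigma_k^2g_k^2,
$$
again by \eqref{mom}. The two contributions cancel, and \eqref{fourpoint} follows.\vspace{1ex}

\noindent\emph{Fact 4:} We have $4u^2=7r^2$.\vspace{1ex}

Fix a point and identify $z_i$ with $e^{\ii\theta_i}\in\mathbb C$. Define
$$
\kappa(z)=u+\frac r2(z+z^{-1}),\qquad\mu(z)=m_2+\frac r{2\ii}(z-z^{-1}),\qquad\nu=\mu/\kappa.
$$
Then $\nu(0)=\ii$ and $\nu(\infty)=-\ii$. The roots $\zeta,\zeta^{-1}$ of $\kappa$ have sum $\varsigma=-2u/r$ and satisfy $\mu(\zeta)\mu(\zeta^{-1})=\rho$. For a monic polynomial $P$ whose roots are some of the $z_i$, set
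$$
R=\frac1{P(0)},\qquad E=\frac{-4\rho}{r^2P(\zeta)P(\zeta^{-1})}\neq0,\qquad D=(\varsigma^2-4)E.
$$
Let $I_k$ be $\ii$ times the sum of the residues of $z^{k-1}\nu/P$ at the roots of $\kappa$. If these roots are distinct, then $I_k=\beta_+\zeta^k+\beta_-\zeta^{-k}$ with $\beta_+\beta_-(\varsigma^2-4)=-E$. Hence
\be\label{I}
I_0+I_2=\varsigma I_1,\qquad I_0I_4-4I_1I_3+3I_2^2=-D,\qquad I_1I_5-I_2I_4=-(\varsigma^2-1)E.
\ee
By continuity, these identities also hold when $\kappa$ has a double root.

Suppose first that $P$ has four roots. For $0\leq k\leq4$ the residue theorem gives
$$
\sum_i\frac{z_i^{k-1}}{P'(z_i)}=\delta_{k4}-R\delta_{k0},\qquad\sum_i\frac{z_i^{k-1}\nu(z_i)}{P'(z_i)}=-\ii(\delta_{k4}+R\delta_{k0}-I_k).
$$
Apply Fact 3 with $\sigma_i=z_i/P'(z_i)$ at the roots of $P$ and $\sigma_i=0$ elsewhere. Since $4S_{ij}^2=(z_i-z_j)^4/(z_iz_j)^2$, expanding the fourth power and using \eqref{I} turns \eqref{fourpoint} into
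\be\label{quartic}
2R=I_0+RI_4+D.
\ee

Now let $P$ have five roots, and let $R,E,D,I_k$ refer to it. For each root $x$, equation \eqref{quartic} applied to $P(z)/(z-x)$ reads
$$
-2xR=I_1-xI_0-xR(I_5-xI_4)+D(1-\varsigma x+x^2).
$$
This equation has degree at most two in $x$ and five solutions. Therefore
$$
I_1=RI_4=-D,\qquad2R=I_0+RI_5+\varsigma D=RI_5-I_2.
$$
Multiplying the last equation by $I_4$ gives $-2D=I_1I_5-I_2I_4$. By \eqref{I} this means $2(\varsigma^2-4)=\varsigma^2-1$. So $\varsigma^2=7$, which is Fact 4.\vspace{1ex}

Since $r^2=u^2+m_2^2-\rho$, Fact 4 implies that $u$ is constant. This contradicts Fact 1.\qed\vspace{1ex}

\noindent\emph{Proof of Theorem \ref{local}:} The first statement is Proposition \ref{four}. Let $n\geq5$, so that some principal normal is multiple. If a principal normal $\eta$ has multiplicity at least $n-1$, the Einstein condition gives $K_{ij}=\rho/(n-1)=\|\eta\|^2$ for all $i\neq j$, and we are in case $(i)$.

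Otherwise, the multiple normals are inactive by Lemma \ref{multiple}. If there were three of them, at most one normal would be active and it would be simple, contrary to Lemma \ref{inactive}. So there are one or two. The number $s$ of simple normals is $2$ or $3$ in the first case, and at most $2$ in the second.

Let $\eta_1$ be multiple. The leaves of $E_1$ are mapped to open subsets of round spheres. Since $E_1^\perp$ is totally geodesic and $\a(E_1,E_1^\perp)=0$, the subspace $f_*E_1$ is constant along the leaves of $E_1^\perp$. Hence, in a product neighborhood, the tangent spaces of each of these spheres span the same subspace $W_1$ of dimension $n_1+1$. Moreover,
$$
f(x,y)=h(x)+\varphi(x)y,
$$
where $y$ is a unit vector in $W_1$ and $x$ runs over a leaf of $E_1^\perp$. The image of $h_*$ is orthogonal to $f_*E_1$ for every $y$, hence to $W_1$. After a translation, $h$ takes values in $W_1^\perp$, so $f$ is rotational.

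If $\eta_2$ is a second multiple normal, then $f_*E_1$ is constant along the leaves of $E_2$ and orthogonal to $f_*E_2$. So $W_1\perp W_2$, and $f$ is doubly rotational.\qed

\section{The complete case}

The immersion need not be analytic, but an Einstein metric is; see \cite[5.26]{Be}. This allows us to extend the intrinsic part of Theorem \ref{local}. For the facts on compact group actions used below we refer to \cite{Br}.

\begin{lemma}\label{extend}
Let $M^n$ be a complete simply connected Einstein manifold. Suppose that an open subset is isometric to an open subset of a warped product with fiber $\Sf^p$, $p\geq2$. Then the local action of $SO(p+1)$ extends to an isometric action on $M^n$. Its fixed set $F$ is empty or a submanifold of codimension $p+1$, and
$$
M^n\smallsetminus F=L_0\times_\varphi\Sf^p,
$$
where $\varphi$ is analytic and extends continuously by zero to $F$.
\end{lemma}

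\proof Local Killing fields on a simply connected analytic manifold extend globally, by a theorem of Nomizu \cite{No}. So $\mathrm{Spin}(p+1)$ acts isometrically, with principal isotropy algebra $\mathfrak{so}(p)$. This subalgebra is maximal. Hence each point is either fixed or has isotropy algebra conjugate to $\mathfrak{so}(p)$.

Consider the isotropy representation at a fixed point. An irreducible summand with a vector fixed by $\mathfrak{so}(p)$ is a space of spherical harmonics, and such vectors form a line. Since the orbit of this line fills the summand, the summand is trivial or standard. Two standard summands would produce a smaller isotropy algebra. Thus $F$ has codimension $p+1\geq3$, and $M^n\smallsetminus F$ is simply connected.

Assign to each point of $M^n\smallsetminus F$ the line in $\R^{p+1}$ fixed by its isotropy algebra. This map lifts to an equivariant map $y\colon M^n\smallsetminus F\to\Sf^p$, which gives the product decomposition. The metric is a warped product because $SO(p)$ fixes no nonzero tangent vector of $\Sf^p$. Finally, $\varphi^2$ is a constant multiple of the sum of the squared norms of a standard basis of the Killing fields.\qed

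\begin{proposition}\label{gradient}
In the situation of Lemma \ref{extend}, suppose that $n\geq5$, that $\rho<0$, and that there is an isometric immersion $f\colon M^n\to\R^{n+2}$. Then $\|\n\varphi\|\neq1$ at every point of $M^n\smallsetminus F$.
\end{proposition}

\proof Let $\Pi$ be a plane tangent to a fiber, with orthonormal basis $Y,Y'$. Then $Y\wedge Y'$ is an eigenvector of the curvature operator with eigenvalue $(1-\|\n\varphi\|^2)/\varphi^2$, and the Jacobi operators of $Y$ and $Y'$ agree on $\Pi^\perp$. Suppose that this eigenvalue vanishes at a point $x$.

By Theorem \ref{flat}, the curvature operator has eigenvectors $e_i\wedge e_j$ with eigenvalues $K_{ij}$. For a normal line $\lambda$, let $F_\lambda$ be the sum of the $E_i$ with $\eta_i\in\lambda$. The kernel of the curvature operator is the sum of the spaces $F_\lambda\wedge F_{\lambda^\perp}$, and a decomposable element lies in just one of them. So we may assume that $Y\in F_\lambda$ and $Y'\in F_{\lambda^\perp}$.

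The Jacobi operator of $Y'$ vanishes on $F_\lambda$, and hence so does that of $Y$. Therefore the nondegenerate scalar form $\beta=\a|_{F_\lambda}$ satisfies $\beta(Y,Y)\beta=\beta(Y,\cdot)^2$. This forces $\dim F_\lambda=1$, and likewise $\dim F_{\lambda^\perp}=1$. Thus $Y=e_1$ and $Y'=e_2$ have simple principal normals $\eta_1\perp\eta_2$, and
\be\label{equal}
K_{1j}=K_{2j}\neq0,\qquad j\geq3.
\ee
It follows that $p=2$ and that the $\eta_j$, $j\geq3$, lie on the line orthogonal to $\eta_1-\eta_2$. In particular, zero is a simple eigenvalue of the curvature operator at $x$. So near $x$ the fibers are still tangent to $e_1$ and $e_2$, and \eqref{equal} still holds.

Write $\eta_j=\kappa_j\nu$ for $j\geq3$, where $\nu$ is a unit field, and set $\kappa=\<\eta_1,\nu\>=\<\eta_2,\nu\>$. The $\kappa_j$ are roots of $t^2-2\<m,\nu\>t+\rho$, whose two roots have opposite signs. Hence the multiplicities are constant near $x$.

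Since $n\geq5$, one of these normals, say $\eta_3$, is multiple, and it is inactive by Lemma \ref{multiple}. We have $\Gamma_3\perp\Pi$ because $\Pi^\perp$ is totally geodesic. So \eqref{gauss} gives $0\neq K_{13}=-\<\Gamma_1,\Gamma_3\>$. Therefore the second root also occurs as a principal normal $\eta_4$, which is active and hence simple, and
$$
\Gamma_{14}\Gamma_{34}=-\kappa\kappa_3,\qquad\kappa_3\kappa_4=\rho.
$$
From $\kappa_3+\kappa_4=2\<m,\nu\>=2\kappa+n_3\kappa_3+\kappa_4$ we obtain $2\kappa=-(n_3-1)\kappa_3$. We may assume that $\kappa_3>0$. Then $\kappa<0$, $\kappa_4<0$ and $\Gamma_{14}\Gamma_{34}>0$.

By \eqref{gam}, the field $\nu$ is parallel along $e_4$, and
$$
e_4(\kappa)=\Gamma_{14}(\kappa_4-\kappa),\qquad e_4(\kappa_3)=\Gamma_{34}(\kappa_4-\kappa_3)\neq0.
$$
These two derivatives have opposite signs, so $\kappa_4>\kappa$. On the other hand, since $K_{12}=0$ at $x$, the Ricci curvature of $e_1$ there is $\kappa(n_3\kappa_3+\kappa_4)=\rho=\kappa_3\kappa_4$. This gives $\kappa_4=2n_3\kappa/(n_3+1)<\kappa$, a contradiction.\qed\vspace{1ex}

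\noindent\emph{Proof of Theorem \ref{global}:} We may assume that $M^n$ is simply connected. If case $(i)$ of Theorem \ref{local} occurs on some open subset, then $M^n$ is a round sphere by analyticity. Otherwise, choose an open subset $U$ on which case $(ii)$ or $(iii)$ holds, and apply Lemma \ref{extend} to a spherical factor.

Suppose that $\rho<0$. On $U$ we have $(1-\|\n\varphi\|^2)/\varphi^2=\|\eta\|^2>0$, where $\eta$ is the principal normal of the fibers. By Proposition \ref{gradient} and connectedness, $\|\n\varphi\|<1$ on all of $M^n\smallsetminus F$. So $\varphi$ grows at most linearly. The Einstein equation in the direction of the fiber is
$$
\Delta_M\log\varphi=\frac{p-1}{\varphi^2}-\rho>|\rho|.
$$
Let $d$ be the distance to a fixed point of $M^n$. For any $\varepsilon>0$, the function $\log\varphi-\varepsilon\sqrt{1+d^2}$ attains its maximum at a point outside $F$. By the Laplacian comparison theorem, $\Delta_M\sqrt{1+d^2}\leq C$ in the barrier sense, with $C$ depending only on $n$ and $\rho$. Hence $|\rho|\leq C\varepsilon$, which is false for small $\varepsilon$. Thus $\rho>0$, and $M^n$ is compact by Myers' theorem.

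In case $(ii)$ the group $SO(p+1)$ acts with cohomogeneity $s$. In case $(iii)$ we apply Lemma \ref{extend} to both factors. The two actions commute by analyticity, so $SO(p+1)\times SO(q+1)$ acts with cohomogeneity $s$. Each factor preserves the map $y$ of the other. At a common fixed point, each factor acts trivially on the standard summand of the other, so the two fixed sets are transversal.

By the slice theorem, the orbit space $L^s$ is a compact manifold with corners. It is simply connected because the group is connected. Its faces are the images of the fixed sets, and faces that come from the same factor are disjoint. In case $(iii)$, the maps $\varphi_iy_i$ identify $M^n$ with
$$
\{(x,v_1,v_2)\in L^s\times\R^{p+1}\times\R^{q+1}:\|v_i\|^2=\varphi_i^2(x)\}.
$$
Here $\varphi_i^2$ is a defining function for the faces of the $i$-th type, so the diffeomorphism type depends only on $L^s$ and the types of its faces. The same holds, with one factor, in case $(ii)$.

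In case $(ii)$, the orbit space is $\Sf^2$, a disk or, by the Poincar\'e conjecture \cite{MT}, the sphere $\Sf^3$ with $j\geq0$ open balls removed. If $L^s$ is closed, then $M^n=\Sf^s\times\Sf^{n-s}$. Otherwise $M^n=\partial(L^s\times D^{p+1})$. This is $\Sf^n$ if $L^s$ is a disk or $j=1$, and the connected sum of $j-1$ copies of $\Sf^2\times\Sf^{n-2}$ if $j\geq2$.

In case $(iii)$, up to exchanging $p$ and $q$, the possibilities are as follows.
\begin{itemize}
\item A point gives $\Sf^p\times\Sf^q$.
\item An interval gives $\Sf^n$ or $\Sf^{p+1}\times\Sf^q$.
\item The sphere $\Sf^2$ gives $\Sf^2\times\Sf^p\times\Sf^q$.
\item A disk without corners gives $\Sf^{p+2}\times\Sf^q$.
\item A polygon with $2j$ sides of alternating types gives $\Sf^n$ if $j=1$, and the connected sum of $j-1$ copies of $\Sf^{p+1}\times\Sf^{q+1}$ if $j\geq2$.
\end{itemize}
The last item is clear for $j\leq2$. For $j\geq3$, an arc joining the first side to the fourth has preimage $\Sf^{n-1}$. It splits $M^n$ as the connected sum of the manifolds that correspond to a quadrilateral and to a polygon with $2j-2$ sides.

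Finally, suppose that the open set of points with four principal normals is not dense. Then we can choose $U$ with at most three. In case $(iii)$ we have $s\leq1$, so $M^n$ is a product of two round spheres or has a metric of the form \eqref{doubly}.

In case $(ii)$ we have $s=2$, and we argue as in \cite{DOV2}. If $F$ is empty, then $\varphi$ is constant, because quasi-Einstein metrics on closed surfaces are trivial \cite[Theorem 1.2]{CSW}. Hence $M^n$ is a product of two round spheres. If $F$ is not empty, then $\varphi$ is not constant. By \cite[Section 1]{DOV2} and analyticity, there is a constant $c$ such that
$$
\|\n\varphi\|^2=1-\frac{\rho}{n-1}\varphi^2+\frac c{\varphi^{n-3}}
$$
on $M^n\smallsetminus F$, and the sectional curvature is constant if $c=0$. Since $\|\n\varphi\|$ stays bounded near $F$, we have $c=0$, and $M^n$ is a round sphere.\qed\vspace{2ex}

\noindent\emph{Problem:} For $n\geq5$, can there be four principal normals, necessarily with multiplicities $(n-3,1,1,1)$ or $(p,q,1,1)$? A negative answer would remove the triple products and the nontrivial connected sums from Theorem \ref{global}. Whether the first assertion of that theorem holds for $n=4$ is also left open.

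\end{document}
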